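# One hump or none: the monotonicity threshold for wavefronts of the diffusive Nicholson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chladná, Hasík, Kopfová, Nábělková and Trofimchuk gave a sufficient condition for all sufficiently fast wavefronts of the diffusive Nicholson equation to be neither monotone nor oscillating. We prove that their condition works for every admissible speed, including the minimal one. We also show that a non-oscillating front is either increasing or has exactly one hump, which answers their question about the number of crossings of the equilibrium. For each speed, a single critical delay separates the two shapes. We give explicit criteria on both sides of this threshold, and they match asymptotically: for a large birth rate $p$, the transition occurs at the delay $\tau\sim \ln p\,\ln\ln p/p$.

## 1. Introduction

Consider
$$u_t=u_{xx}-u+f(u(t-\tau,x)),\qquad f(u)=pue^{-u},\quad p>e^2,\quad \tau>0 .$$
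Put $\kappa=\ln p$ and $P=\kappa-1$, so that $f(\kappa)=\kappa$ and $f'(\kappa)=-P$. We write $y_\tau(t)=y(t-\tau)$. A wave $u=\phi(t+x/c)$ satisfies
$$\epsilon\phi''-\phi'-\phi+f(\phi_\tau)=0,\qquad \epsilon=c^{-2}.\tag{1}$$
We allow $c=\infty$, that is, $\epsilon=0$. A *profile* is a bounded positive solution of (1) on $\mathbb R$ with $\phi(-\infty)=0$ and $\liminf_{t\to\infty}\phi(t)>0$.

The characteristic functions at $0$ and $\kappa$ are
$$\chi(z)=\epsilon z^2-z-1+pe^{-z\tau},\qquad Q(z)=1+z-\epsilon z^2+Pe^{-z\tau}.$$
The pair $(\tau,c)$ is *admissible* if $\chi$ has a real zero; equivalently, $c\ge c_*(p,\tau)$. Real zeros of $\chi$ are positive. Let $\lambda$ be the smallest one, and let $\mu$ be its value for $c=\infty$.

The function $Q$ has a negative zero exactly when $\tau\le\tau_{\rm osc}(p,c)$, for a certain finite $\tau_{\rm osc}>0$. In that case $-\gamma$ denotes its largest negative zero. Evaluating $Q(-1-1/\tau)$ shows that
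$$P\tau e^{1+\tau}\le1\ \Longrightarrow\ \tau\le\tau_{\rm osc}(p,c)\ \text{ for every }c.\tag{2}$$

### Known results

For each admissible pair a profile exists [4, 9] and is unique up to translation [1, Theorem 7]. For $c=\infty$, see [2, Theorem 4]. These are the only results on (1) that our proofs use.

Gomez and Trofimchuk [3, Theorem 2.5] proved monotonicity when $Q$ still has a negative zero after $P$ is replaced by $\sup_{0<u<\kappa}(f(u)-\kappa)/(\kappa-u)$. For large $p$ this covers delays $\tau=O(\ln p/p)$. They asked whether a front can be eventually monotone without being monotone. Such fronts were found for other models in [5, 6].

For Nicholson's equation, the best results we know are those of Chladná et al. [2]. They proved that a wavefront of finite speed is eventually monotone if and only if $\tau\le\tau_{\rm osc}$ [2, Theorem 3]. To state their main theorem, set
$$\bar q=-\frac{pe^{-2\mu\tau}}{2\mu+1-pe^{-2\mu\tau}},\qquad 
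\zeta=(1+\bar q)e^{-\tau}+\frac p\mu\int_{e^{-\mu\tau}}^1x^{1/\mu}(1+\bar qx)e^{-x}dx .$$

**Theorem ([2, Theorem 1]).** *If*
$$P\tau e^{1+\tau}<1\quad\text{and}\quad\zeta>\kappa,\tag{3}$$
*then there is $\hat c$ such that, for $c\ge\hat c$, the wavefront is eventually monotone and non-monotone, with $\max\phi\ge\zeta$.*

The proof is perturbative and gives no bound on $\hat c$. The minimal front was studied only numerically. Even for $c=\infty$, it was left open whether such a profile can cross $\kappa$ more than once [2, after Lemma 11].

### New results

Call a profile *monotone* if $\phi'>0$ on $\mathbb R$. Call it *humped* if $\phi(+\infty)=\kappa$ and there are $t_0<T<t_0+\tau$ such that

- $\phi<\kappa$ on $(-\infty,t_0)$ and $\phi>\kappa$ on $(t_0,\infty)$;
- $\phi'>0$ on $(-\infty,T)$ and $\phi'<0$ on $(T,\infty)$.

All pairs $(\tau,c)$ below are admissible. The cases $c=c_*$ and $c=\infty$ are included.

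**Theorem 1 (shape).** *If $\tau\le\tau_{\rm osc}$, the profile is either monotone or humped. It is humped if and only if*
$$I:=\int_{\mathbb R}e^{\gamma t}R(\phi(t))\,dt\in(0,+\infty],\qquad R(u):=f(u)+Pu-\kappa^2 .$$

In particular, a second crossing of $\kappa$ never occurs.

**Theorem 2 (threshold).** *For every $p>e^2$ and $c\in(0,\infty]$ there is $\tau_{\rm mon}(p,c)\in[0,\tau_{\rm osc}(p,c)]$ such that the profile is monotone for $\tau\le\tau_{\rm mon}$ and humped for $\tau_{\rm mon}<\tau\le\tau_{\rm osc}$.*

**Theorem 3 (explicit criteria).**

**(a)** *Let $\tau\le\tau_{\rm osc}$. The profile is humped if, for some $\theta\in(0,\gamma/\lambda]$,*
$$\theta\int_0^\kappa u^\theta f(u)\,du\ge\kappa^{\theta+2}.\tag{4}$$

**(b)** *Let $\tau\le\tau_{\rm osc}$ and $p\ge e^5$. The profile is humped if $\lambda\le\Lambda:=\dfrac{p-1}{\kappa}-1$.*

**(c)** *The profile is monotone if $\lambda\ge\dfrac p\kappa+\dfrac5\tau$.*

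**Corollary 4.** *Under (3), the profile is humped for every $c\ge c_*$. Moreover,*
$$\max\phi\ge\frac{p}{\lambda\sqrt{1+4\epsilon}}\int_0^1x^{1/\lambda}e^{-x}dx,\tag{5}$$
*and the right side exceeds $\zeta$ for large $c$.*

**Corollary 5 (asymptotics).** *Let $p$ be sufficiently large, let $P\tau e^{1+\tau}\le 1$, and put $A=p\tau/\kappa$.*

1. *If $A\le\ln\kappa-6$, all fronts are monotone.*
2. *If $A\ge\ln\kappa+1$, all sufficiently fast fronts are humped.*
3. *If $A\le\ln\kappa+\ln\ln\kappa-6$, the minimal front is monotone.*
4. *If $A\ge\ln\kappa+\ln\ln\kappa+1$, all fronts are humped.*

Thus the thresholds for fast and for minimal fronts are located up to an additive constant in $A$. Between them, a monotone minimal front coexists with humped fast fronts.

By comparison, (3) forces $A>1.58\ln\kappa$ and $p>181$ (see §5). Criterion (4) gives humped fronts already at $p=e^{7/2}\approx33.1$.

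## 2. Log-concavity of the leading edge

Let $\beta\in(0,1]$ solve $\beta+\epsilon\beta^2=1$, and put $a=\epsilon\beta$. Then
$$1+z-\epsilon z^2=(1+z/\beta)(1-az).\tag{6}$$
A profile satisfies $\phi=K*f(\phi_\tau)$. Here $\sqrt{1+4\epsilon}\,K(t)$ equals $e^{-\beta t}$ for $t\ge0$ and $e^{t/a}$ for $t<0$; the latter is read as $0$ if $\epsilon=0$.

Put $\rho=\phi'/\phi$. This function is bounded. For $\epsilon>0$ this follows from $|K'|\le CK$. For $\epsilon=0$ we have $\rho\ge-1$, hence $\phi_\tau\le e^\tau\phi$ and $\rho\le pe^\tau$. By (1), all derivatives of $\phi$ are bounded.

Since $\chi$ is strictly convex, $\lambda$ is its only zero with $\chi'\le0$, and $\chi'(\lambda)=0$ when $c=c_*$. Computing $\lambda\chi'(\lambda)-2\chi(\lambda)$ gives
$$\Phi(\lambda)\le p,\qquad \Phi(z):=\frac{(z+2)e^{z\tau}}{z\tau+2},\tag{7}$$
with equality when $c=c_*$. The function $\Phi$ increases on $[0,\infty)$.

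**Lemma 6.** *We have $\rho(-\infty)=\lambda$. Let $(-\infty,T)$, $T\le\infty$, be the maximal interval on which $\phi'>0$. Then $\rho$ is nonincreasing on it.*

*Proof.* The first assertion is standard, but we include a proof. Let $M$ be the upper or the lower limit of $\rho$ at $-\infty$, and choose $t_n\to-\infty$ with $\rho(t_n)\to M$. Along a subsequence, $\phi(\cdot+t_n)/\phi(t_n)$ converges in $C^1_{\rm loc}$ to a positive solution of
$$\epsilon\psi''-\psi'-\psi+p\psi_\tau=0 .$$
With the appropriate sign, $h=\pm(M\psi-\psi')$ is a nonnegative solution of this equation with $h(0)=0$. Hence $h=0$ on $(-\infty,0]$. For $\epsilon>0$ this is the strong maximum principle; for $\epsilon=0$ it holds because $e^th$ is nondecreasing. So $\psi=e^{Mt}$ there, and $\chi(M)=0$. In particular, $M>0$.

The bounded function
$$J(t)=-\epsilon\phi'(t)+(1-\epsilon M)\phi(t)+p\int_{t-\tau}^te^{M(t-s-\tau)}\phi(s)\,ds$$
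satisfies $J'-MJ=f(\phi_\tau)-p\phi_\tau\le0$. Therefore $J\ge0$. Since $J(t_n)/\phi(t_n)\to-\chi'(M)$, we obtain $M=\lambda$.

Differentiating (1) gives
$$\epsilon\rho''+(2\epsilon\rho-1)\rho'=\frac{f(\phi_\tau)}{\phi}\big(\rho-(1-\phi_\tau)\rho_\tau\big).$$
Thus $\rho\le(1-\phi_\tau)\rho_\tau$ at a local maximum of $\rho$, and the reverse inequality holds at a local minimum.

The function $\rho$ extends continuously to $[-\infty,T]$, with end values $\lambda$ and $0$. At an interior maximum we would have $\rho<\rho_\tau$. Hence $\rho\le\lambda$.

Suppose that $d=\max_{s\le t\le T}(\rho(t)-\rho(s))>0$. Since $0\le\rho\le\lambda$, this maximum is attained at interior points $s<t$, which are a local minimum and a local maximum respectively. From $0<\rho(t)\le(1-\phi_\tau(t))\rho_\tau(t)$ we get
$$0<1-\phi_\tau(t)<1-\phi_\tau(s).$$
Consequently $d\le(1-\phi_\tau(t))\big(\rho_\tau(t)-\rho_\tau(s)\big)<d$, a contradiction. ∎

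## 3. Proof of Theorem 1

Assume $\tau\le\tau_{\rm osc}$, and put $\mathcal Qy=-\epsilon y''+y'+y+Py_\tau$. Inverting the linearization at $\kappa$ is a known way to construct monotone fronts; see [8]. We need a sign-change property of this operator.

**Lemma 7.** *Let $y$ be smooth, bounded with bounded derivatives, and negative near $-\infty$. Suppose that $h=\mathcal Qy$ satisfies $h\le0$ on $(-\infty,b]$ and $h\ge0$ on $[b,\infty)$. Then one of the following holds.*

1. *$y<0$ on $\mathbb R$, and $\int e^{\gamma t}h\,dt\le0$.*
2. *$y$ has exactly one zero $t_0$, with $y'(t_0)>0$, and $\int e^{\gamma t}h\,dt>0$.*

*Proof.* We first reduce $\mathcal Qy=h$ to an equation
$$y'(t)+dy(t)+\int_{[0,\tau]} y(t-s)\,\nu(ds)=S(t)\tag{8}$$
with a positive measure $\nu$. If $\epsilon=0$, take $d=1$, $\nu=P\delta_\tau$ and $S=h$. If $\epsilon>0$, let $\omega$ be a positive zero of $Q$, and take
$$d=\omega-1/\epsilon,\qquad \nu(ds)=\epsilon^{-1}Pe^{\omega(s-\tau)}ds.$$
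Define $S$ by (8). Differentiation gives $\epsilon(S'-\omega S)=-h$, and so, by boundedness,
$$S(t)=\epsilon^{-1}\int_t^\infty e^{\omega(t-s)}h(s)\,ds .$$

In both cases $\int e^{\gamma t}S$ is a positive multiple of $\int e^{\gamma t}h$, and
$$S(t)>0\ \Longrightarrow\ S\ge0\text{ on }[t,\infty).\tag{9}$$
For $\epsilon>0$, (9) holds because $e^{-\omega t}S$ is nondecreasing before $b$ and nonnegative after $b$.

The symbol $q(z)=z+d+\int e^{-zs}\nu(ds)$ equals $Q(z)$ if $\epsilon=0$, and $Q(z)/(\epsilon(\omega-z))$ otherwise. Since $Q>0$ on $(-\gamma,0]$, we have $q(-\gamma)=0$ and $q'(-\gamma)\ge0$. With $v=e^{\gamma t}y$ and $\tilde\nu(ds)=e^{\gamma s}\nu(ds)$, these facts give
$$v'(t)=\int\big(v(t)-v(t-s)\big)\tilde\nu(ds)+e^{\gamma t}S(t),\qquad\int s\,\tilde\nu(ds)\le1 .\tag{10}$$
Integrating from $-\infty$, we obtain
$$H(t):=\int_{-\infty}^te^{\gamma r}S(r)\,dr=v(t)-\int\!\!\int_{t-s}^tv(r)\,dr\,\tilde\nu(ds).\tag{11}$$

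Suppose $y<0$ on $\mathbb R$. Then $V(t)=\int_{-\infty}^tv$ is negative and decreasing. A second integration gives
$$\int_{-\infty}^tH=V(t)-\int\!\!\int_{t-s}^tV(r)\,dr\,\tilde\nu(ds)\le V(t)\Big(1-\int s\,\tilde\nu(ds)\Big)\le0 .$$
Hence $H(+\infty)\le0$.

Otherwise let $t_0$ be the first zero of $y$. By (11), $H(t_0)>0$. By (9), $S\ge0$ on $[t_0,\infty)$, and so $H(+\infty)>0$. Equation (10) gives $v'(t_0)>0$. At a first zero $t>t_0$ of $v'$ we would have $v(t)>v(r)$ for all $r<t$, and (10) would give $v'(t)>0$. So $v'>0$ on $[t_0,\infty)$. ∎

We now prove the theorem. For $0<\ell\le\kappa$ put $R_\ell(u)=f(u)+Pu-\kappa\ell$, so that
$$\mathcal Q(\phi-\ell)=R_\ell(\phi_\tau).$$
We have $R(\kappa)=R'(\kappa)=0$ and $R''(u)=p(u-2)e^{-u}$. Thus $R_\ell\ge R\ge 0$ on $[2,\infty)$, while $R_\ell$ is concave on $[0,2]$ with $R_\ell(0)<0<R_\ell(2)$. Hence there is $u_\ell\in(0,2)$ such that $R_\ell$ is negative and increasing on $[0,u_\ell)$ and nonnegative on $[u_\ell,\infty)$.

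**Step 1: $\phi'>0$ wherever $\phi<\kappa$.** Otherwise $m=\inf\{\phi(t):\phi'(t)\le0\}<\kappa$. Lemma 6 and the definition of a profile give $m>0$.

Since $R_m(m)=f(m)-m>0$, we can choose $t_*$ with $\phi'(t_*)\le0$ and with $\ell=\phi(t_*)<\kappa$ so close to $m$ that $R_\ell(m)>0$. Then $u_\ell<m$. So $\phi$ crosses $u_\ell$ exactly once, and Lemma 7 applies to $\phi-\ell$. It gives $\phi'(t_*)>0$, a contradiction.

**Step 2: at most one crossing.** By Step 1, $\phi$ crosses $u_\kappa$ at most once. It does cross it, because it cannot increase to a limit in $(0,\kappa)$. Apply Lemma 7 to $\phi-\kappa$.

In the first case $I\le0$, and $\phi$ is monotone by Step 1. In the second case $I>0$, $\phi'>0$ on $(-\infty,t_0]$, and $\phi>\kappa$ on $(t_0,\infty)$.

**Step 3: in the second case, $\phi$ is humped.** For $t\ge t_0+\tau$ we have $\epsilon\phi''-\phi'=\phi-f(\phi_\tau)>0$. Hence $\phi'<0$ there; for $\epsilon>0$, note that $e^{-t/\epsilon}\phi'$ increases to $0$. It follows that $\phi(+\infty)=\kappa$.

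Let $y=\phi'$ and let $T$ be its first zero. Suppose that $y$ has another zero $T'\in(T,t_0+\tau)$. Let $s_1$ be the leftmost minimum point of $y$ on $[t_0,T']$, and let $s_2$ be the rightmost maximum point of $y$ on $[s_1,t_0+\tau]$. Then
$$t_0<s_1<s_2<t_0+\tau,\qquad s_1<T',\qquad y(s_1)\le0\le y(s_2).$$
At these two local extrema $y_\tau>0$ and $f'(\phi_\tau)y_\tau=y-\epsilon y''$. So $f'(\phi_\tau(s_1))\le0\le f'(\phi_\tau(s_2))$, that is,
$$\phi(s_1-\tau)\ge1\ge\phi(s_2-\tau).$$
This is impossible, because $\phi$ increases strictly before $t_0$. ∎

## 4. Proof of Theorem 2

**Proposition 8.** *Fix $p$ and $c$. Let $\tau_1<\tau_2\le\tau_{\rm osc}$ be admissible delays, with profiles $\phi_1,\phi_2$. If $\phi_2$ is monotone, so is $\phi_1$.*

We compare planar projections of the two orbits, in the spirit of Kaplan and Yorke [7]. The projection is adapted to the factorization (6).

*Proof.* Suppose that $\phi_1$ is humped, with maximum at $T$. Define
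$$g_i(t)=\phi_i(t+\tau_i)-a\phi_i'(t+\tau_i).$$
By (1) and (6),
$$g_i'=\beta\big(f(\phi_i)-g_i\big).\tag{12}$$

**Step 1: $g_1'>0$ on $(-\infty,T-\tau_1)$, and $g_2'>0$ on $\mathbb R$.** We have $(e^{\beta t}g_i')'=\beta e^{\beta t}f'(\phi_i)\phi_i'$. So, as long as $\phi_i$ rises, $e^{\beta t}g_i'$ first increases strictly from $0$ and then decreases strictly.

For $i=1$ the claim follows from $g_1'(T-\tau_1)=-a\phi_1''(T)\ge0$. For $i=2$, a zero of $g_2'$ would make $g_2$ eventually decreasing. This is impossible, since $g_2<\kappa=g_2(+\infty)$.

**Step 2: the first contact.** For $w\in(0,\kappa)$ let $\sigma_i(w)$ be the unique time at which $\phi_i=w$. Put
$$W_i=\phi_i'\circ\sigma_i>0,\qquad G_i=g_i\circ\sigma_i .$$
Then
$$G_i'=\beta(f-G_i)/W_i.\tag{13}$$
Let $\lambda_i$ be the value of $\lambda$ for $\tau_i$. Since $\chi(z)$ decreases in $\tau$ for $z>0$, we have $\lambda_1>\lambda_2$. By Lemma 6 and (6),
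$$\lim_{w\to0}\frac{G_i(w)}w=e^{\lambda_i\tau_i}(1-a\lambda_i)=\frac p{1+\lambda_i/\beta}.$$
So $G_1<G_2$ near $0$. At $w=\phi_1(T-\tau_1)<\kappa$, however, $G_1=\phi_1(T)>\kappa>G_2$.

Hence there is a first $w_*<\phi_1(T-\tau_1)$ with $G_1(w_*)=G_2(w_*)=:v_*$. There $G_1'\ge G_2'>0$, so (13) gives $W_1(w_*)\le W_2(w_*)$. Translate the profiles so that $\sigma_1(w_*)=\sigma_2(w_*)=0$.

**Step 3: the next reversal of slopes.** As $w\to\kappa$, $W_2$ tends to $0$ and $W_1$ tends to a positive limit. Therefore
$$\bar w=\inf\{w>w_*:W_1(w)>W_2(w)\}$$
lies in $[w_*,\kappa)$, and
$$W_1\le W_2\text{ on }[w_*,\bar w],\qquad W_1(\bar w)=W_2(\bar w),\qquad W_1'(\bar w)\ge W_2'(\bar w).$$
In particular, $\sigma_1(\bar w)\ge\sigma_2(\bar w)$. Put $s_i=\sigma_i(\bar w)-\tau_i$. At $\bar w$ we have $g_i(s_i)=\bar w-aW_i$ and $g_i'(s_i)=W_i(1-aW_i')$. Therefore
$$s_1>s_2,\qquad g_1(s_1)=g_2(s_2)=:v,\qquad g_1'(s_1)\le g_2'(s_2).\tag{14}$$
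We show that (14) is impossible.

*Case $s_1\ge0$.* On $[w_*,\bar w]$ we have $f-G_2>0$ and $W_1\le W_2$. So (13) gives
$$(G_1-G_2)'\ge-\beta(G_1-G_2)/W_1,$$
and hence $G_1\ge G_2$ on this interval.

The point $w=\phi_1(s_1)$ lies in the interval. Since $W_1\le W_2$,
$$\sigma_2(\bar w)-\sigma_2(w)\le\sigma_1(\bar w)-\sigma_1(w)=\tau_1<\tau_2.$$
Thus $\sigma_2(w)>s_2$. This gives $G_2(w)>g_2(s_2)=v=G_1(w)$, a contradiction.

*Case $s_1<0$.* Now $v<v_*$. The inverse functions $F_i=G_i^{-1}:(0,v_*)\to(0,w_*)$ are increasing, and $F_1>F_2$. By (12) and (14), $f(F_1(v))\le f(F_2(v))$. This forces $F_1(v)>1$.

For $x\in(v,v_*)$ we therefore have
$$f(F_1(x))<f(F_1(v))\le f(F_2(v)),\qquad F_2(v)<F_2(x)<F_1(x).$$
Strict unimodality of $f$ gives $f(F_2(x))>f(F_1(x))$. Using (12) and Step 1,
$$-s_1=\int_v^{v_*}\frac{dx}{\beta(f(F_1(x))-x)}>\int_v^{v_*}\frac{dx}{\beta(f(F_2(x))-x)}=-s_2 .$$
This contradicts (14). ∎

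To prove Theorem 2, let $\tau_{\rm mon}$ be the supremum of the admissible $\tau\le\tau_{\rm osc}$ with a monotone profile, where $\sup\emptyset=0$. By Theorem 1 and Proposition 8, only the case $\tau=\tau_{\rm mon}>0$ remains.

Take monotone profiles $\phi_n$ with $\phi_n(0)=1$ and nondecreasing delays tending to $\tau_{\rm mon}$. They are uniformly bounded and uniformly Lipschitz. By Lemma 6, $\phi_n(t)\ge e^{Ct}$ for $t\le0$, with $C$ independent of $n$. So a subsequence converges to a positive nondecreasing solution of (1) with delay $\tau_{\rm mon}$, bounded by $\kappa$.

Its limit at $-\infty$ is a fixed point of $f$ in $[0,1]$, hence is $0$. This solution is therefore the unique profile, and it is monotone by Theorem 1. ∎

## 5. Criteria for a hump

### Proof of Theorem 3(a)

Suppose that $\phi$ is monotone, so that $I\le0$. Normalize $\phi(0)=u_\kappa$. Then $R(\phi(t))$ has the sign of $t$, and $0<\rho\le\lambda$ by Lemma 6.

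For $t\le0$ we have $\phi(t)\ge u_\kappa e^{\lambda t}$. Since $R$ is negative and increasing on $[0,u_\kappa)$, and $\theta\lambda\le\gamma$,
$$\int_{-\infty}^0e^{\gamma t}R(\phi)\,dt\ge\int_{-\infty}^0e^{\theta\lambda t}R(u_\kappa e^{\lambda t})\,dt=\frac1{\lambda u_\kappa^\theta}\int_0^{u_\kappa}u^{\theta-1}R(u)\,du .$$
For $t\ge0$ we have $e^{\gamma t}\ge(\phi/u_\kappa)^\theta$. Also $\rho/\lambda\le1$, with strict inequality for large $t$. Hence
$$\int_0^\infty e^{\gamma t}R(\phi)\,dt>\int_0^\infty\Big(\frac{\phi}{u_\kappa}\Big)^\theta R(\phi)\frac\rho\lambda\,dt=\frac1{\lambda u_\kappa^\theta}\int_{u_\kappa}^\kappa u^{\theta-1}R(u)\,du .$$
Integration by parts gives
$$\theta(\theta+1)\int_0^\kappa u^{\theta-1}R(u)\,du=\theta\int_0^\kappa u^\theta f(u)\,du-\kappa^{\theta+2}.$$
So (4) implies $I>0$, a contradiction. ∎

**Example.** Expanding the exponential in $\int_0^1x^{\theta+1}e^{\kappa(1-x)}dx$ shows that (4) is equivalent to
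$$\theta\sum_{n\ge0}\frac{\kappa^n}{(\theta+2)(\theta+3)\cdots(\theta+2+n)}\ge1 .$$
For $\kappa=7/2$ and $\theta=0.95$, the first six terms already give more than $1.01$.

Let $\tau$ solve $P\tau e^{1+\tau}=1$, so that $0.129<\tau<0.130$. At $c=\infty$ we have $\gamma\tau=1+\tau$ and $\mu\tau<1.188$, hence $\gamma/\mu>0.95$. So all sufficiently fast fronts are humped for $p=e^{7/2}$.

(Lemma 9 of the arXiv version of [2] lists $P\tau e^{1+\tau}<1$ as necessary for such fronts. It should be replaced by $\tau\le\tau_{\rm osc}$, as in Theorem 3 of that paper.)

### Proof of Theorem 3(b)

Put $\theta=\gamma/\lambda$, $Z=\lambda\tau$ and $s=Z-\ln\kappa$. Since $\kappa\ge5$, we have $\Lambda>28.4$. Using $\lambda\le\Lambda$ and $p/\kappa>1+\Lambda$,
$$0\le\epsilon\lambda^2=1+\lambda-pe^{-Z}\le(1+\Lambda)(1-e^{-s}).$$
Hence $s\ge0$ and $\epsilon\lambda^2\le\Lambda\delta$, where $\delta=1.036(1-e^{-s})$.

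The equation $Q(-\gamma)=0$ and convexity of the exponential give
$$\Lambda\theta e^{\theta\delta}\ge\lambda\theta+\epsilon\lambda^2\theta^2=1+Pe^{\theta Z}\ge\kappa e^{\theta ZP/\kappa}.$$
Since $\int_0^\kappa f=\kappa\Lambda$, Jensen's inequality gives
$$\int_0^\kappa u^\theta f(u)\,du\ge\kappa\Lambda e^{\theta E(\kappa)},\qquad E(\kappa)=\frac{\int_0^\kappa ue^{-u}\ln u\,du}{\int_0^\kappa ue^{-u}du}.$$
Combining these inequalities and using $P/\kappa\ge0.8$, we see that (4) holds if
$$E(\kappa)-\frac{\ln\kappa}\kappa+0.8s-1.036(1-e^{-s})\ge0 .\tag{15}$$

The function $E$ is increasing. We have $\int_0^\infty ue^{-u}\ln u\,du=\Gamma'(2)>0.4227$, and $\ln u<0.322u$ for $u\ge5$. Therefore
$$E(\kappa)\ge E(5)\ge\frac{0.4227-0.322\cdot37e^{-5}}{1-6e^{-5}}>0.356 .$$
Also $\ln\kappa/\kappa<0.322$. The terms containing $s$ have minimum $0.8\ln1.295-0.236>-0.030$. This proves (15). ∎

### Proof of Corollary 4

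Put $m=1/\mu$, $Y=\mu\tau$ and $L=e^Y=p/(1+\mu)$. Then $pm=L(1+m)$ and $-\bar q>\frac{1+m}{L(2+m)}$. Hence
$$(1+\bar q)e^{-\tau}<L^{-m}\Big(1-\frac{1+m}{L(2+m)}\Big)=pm\int_0^{1/L}x^m(1-x)\,dx .$$
By $1-x\le e^{-x}$, $\bar q<0$ and Chebyshev's integral inequality,
$$\zeta<pm\int_0^1x^me^{-x}dx\le(1-e^{-1})L.\tag{16}$$
So (3) implies $L>1.58\kappa$. Since $p\tau=L(\tau+Y)>L\ln L$, it also implies $p\tau/\kappa>1.58\ln\kappa$ and
$$1>eP\tau>1.58\,\kappa(\kappa-1)\ln(1.58\kappa)\,e^{1-\kappa}.$$
The last expression is log-concave for $\kappa\ge2$. It exceeds $1.33$ at $\kappa=2$ and $1.08$ at $\kappa=5.2$. Therefore $\kappa>5.2$, so that $p>181$ and $Y>2.1$.

For $Y\ge2.1$ we have $e^{0.58Y}>Y+1.27$. Thus
$$\Phi(1.58\mu)>p\,\frac{e^{0.58Y}}{Y+1.27}>p .$$
By (7), every admissible speed satisfies
$$\lambda<1.58\mu<p/\kappa-1.58<\Lambda.$$
Now (2) and Theorem 3(b) show that the profile is humped.

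Finally, normalize $\phi(0)=1$. Then $e^{\lambda s}\le\phi(s)\le1$ for $s\le0$, and $\phi=K*f(\phi_\tau)$ gives
$$\phi(\tau)\ge(1+4\epsilon)^{-1/2}\int_{-\infty}^0e^sf(e^{\lambda s})\,ds .$$
This is (5). As $c\to\infty$ we have $\lambda\to\mu$, so the bound eventually exceeds $\zeta$ by (16). ∎

## 6. Criteria for monotonicity

Write $A=p\tau/\kappa$, $Z=\lambda\tau$ and $U=\max\{A,10\}$.

**Lemma 9.** *Let $\kappa\ge270$ and $A\le\kappa/100$. Then $\tau\le\tau_{\rm osc}$. If $\phi$ is humped and $\phi(0)=U$, then $r=\tau\rho(0)$ satisfies*
$$\ln(0.98\kappa/U)\le r\le A+0.14 .$$

*Proof.* We have $\tau\le\kappa^2e^{-\kappa}/100$. So (2) applies, and $e^{1+\tau}<3$. Put $D=\tau e^{1+\tau}f(U)$. Then
$$D/\kappa\le3U^2e^{-U}<0.014,\qquad AD/\kappa\le3U^3e^{-U}<0.137,\qquad D<\kappa-U.\tag{17}$$
Let $v=\phi-\epsilon\phi'$. Then $v'=f(\phi_\tau)-\phi$, and $v\le\phi$ on $(-\infty,T]$. With $t_*=\min\{\tau,T\}>0$, we claim that
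$$v(t_*)\ge\kappa-D.\tag{18}$$

If $T\le\tau$, this follows from $v(T)=\phi(T)>\kappa$. Otherwise put $z=\kappa-v$ and $b=1+1/\tau$, and suppose that $z(\tau)>D$. On $[\tau,T]$ we have $U\le\phi_\tau<\kappa$ and
$$z'+bz\ge z/\tau-(f(\phi_\tau)-\kappa).\tag{19}$$
Since $z(T)<0$, there is a first $t\in[\tau,T]$ at which $z'+bz\le0$. The function $e^{bs}z(s)$ is nondecreasing on $[\tau,t]$.

If $t\le2\tau$, then $z(t)>e^{-1-\tau}D=\tau f(U)\ge\tau f(\phi_\tau(t))$.

If $t>2\tau$, convexity of $f$ on $[U,\kappa]$ gives
$$f(\phi_\tau(t))-\kappa\le\frac{f(U)-\kappa}{\kappa-U}\big(\kappa-\phi_\tau(t)\big)<\frac{f(U)}D\,z(t-\tau)\le\frac{z(t)}\tau .$$
In both cases the right side of (19) is positive at $t$. This contradiction proves (18).

By Lemma 6, $v(t_*)\le\phi(t_*)\le Ue^r$. Also
$$v(t_*)\le\int_{-\infty}^0f(\phi)\,dt\le\frac1{\rho(0)}\int_0^Upe^{-u}du\le\frac{\kappa A}r .$$
These two bounds, with (17) and (18), prove the lemma. ∎

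### Proof of Theorem 3(c)

The hypothesis says $Z\ge A+5$. By (7),
$$e^Z\le\kappa A\,(Z+2)/Z\le1.4\kappa A .$$
Hence $\kappa>100e^A/A$. This gives $\kappa>270$ and $A<\kappa/100$, so Lemma 9 applies.

Suppose that $\phi$ is humped, and normalize $\phi(0)=U$. Then
$$x:=Z-r\ge4.86,\qquad A+4.64-\ln(AU)\le r\le A+0.14 .$$
In particular $AU\ge e^{4.5}>90$, so $A>9$. If $A\le10$, then $U=10$ and $r\ge9.14$. If $A\ge10$, then $r\ge U+4.64-2\ln U\ge3(1+\ln U)$. In both cases $(1+\ln U)/r<0.37$. By Lemma 6,
$$\int_{-\infty}^0(1-e^{-\phi})\,dt\le\frac\tau r\int_0^U\frac{1-e^{-u}}u\,du\le\frac{\tau(1+\ln U)}r<0.37\tau.\tag{20}$$

Put $y=e^{-\lambda t}\phi$ and $k=pe^{-Z}$. By Lemma 6 and the shape of $\phi$, the function $y$ is nonincreasing, and $y(t)\le y(0)e^{-xt/\tau}$ for $t\ge0$. It satisfies
$$\epsilon y''+(2\epsilon\lambda-1)y'-ky+ky_\tau e^{-\phi_\tau}=0 .$$
Integrate over $[\tau/2,\infty)$. Use $y'\le0$ and $2\epsilon\lambda-1\le k\tau$; the latter is the inequality $\chi'(\lambda)\le0$. We obtain
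$$\int_{-\tau/2}^\infty ye^{-\phi}dt\le\tau y(\tau/2)+\int_{\tau/2}^\infty y\,dt\le\tau y(0)\,e^{-x/2}\Big(1+\frac1x\Big)<0.11\,\tau y(0).$$
By (20), the left side is at least
$$y(0)\int_{-\tau/2}^0e^{-\phi}dt>0.13\,\tau y(0).$$
This contradiction and Theorem 1 show that $\phi$ is monotone. ∎

### Proof of Corollary 5

For large $p$, Lemma 9 excludes a hump when $A\le10$. So in parts 1 and 3 we may assume $A\ge10$, and by Theorem 3(c) it suffices to prove $Z\ge A+5$. Note that $\tau<1$.

*Part 1.* The equation $\chi(\lambda)=0$ gives $(Z+\tau)e^Z\ge\kappa A$. If $Z<A+5$, then $(Z+\tau)e^Z<1.6A\kappa/e<\kappa A$, a contradiction.

*Part 3.* For $c=c_*$, equality in (7) reads $(Z+2\tau)e^Z=\kappa A(Z+2)$. So $Z\ge\ln(\kappa A)$. The function $A-\ln A$ is increasing for $A\ge10$, and for large $\kappa$ it is at most $\ln\kappa-5$ at $A=\ln\kappa+\ln\ln\kappa-6$. Hence $Z\ge A+5$.

For parts 2 and 4 we use Theorem 3(b), together with $\Lambda\tau=\big(1-(1+\kappa)/p\big)A$.

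*Part 2.* For large $p$ we have $\Lambda\tau\ge\ln\kappa+\frac12$. So $(1+\Lambda)e^{\Lambda\tau}>p$, which means $\mu<\Lambda$. Hence $\lambda<\Lambda$ for all large $c$.

*Part 4.* For large $p$ we have $\Lambda\tau\ge\ln\kappa+\ln\ln\kappa+\frac12$, and so $e^{\Lambda\tau}\ge\kappa(\Lambda\tau+2)$. Thus $\Phi(\Lambda)\ge\kappa(\Lambda+2)>p$. By (7), $\lambda<\Lambda$ for every admissible speed. ∎

**A remaining question.** Theorem 2 orders the shapes by the delay at a fixed speed. We have not proved the analogous statement for the speed at a fixed delay, although Corollary 5 suggests it.
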